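\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\eop}{\begin{flushright}$\Box$\end{flushright}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{col}[theo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\D}{\mathcal{D}}
\def\p{\partial}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}
\title{Variational principles for fourth order divergence--free tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Takens asked whether field equations which have the symmetries and the conservation laws of the Einstein equations must come from a Lagrangian. We prove that they do if they contain at most four derivatives of the metric, in every dimension and signature, and with no assumption on the form of the nonlinearity. In general dimension this was known for three derivatives. The proof tests the Helmholtz operator on an enlarged class of variations, and reduces the problem to a vanishing theorem for polynomial families of curvature tensors.
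\end{abstract}
\maketitle

\section{Introduction}
The Euler--Lagrange expression of a diffeomorphism invariant action for a metric is a symmetric tensor, it is natural, and its divergence vanishes identically. The last property is Noether's second theorem, and it is what allows the tensor to be equated to the energy--momentum tensor of matter. The converse problem, which is a case of a general question of Takens \cite{Takens}, asks whether these three properties force the existence of a Lagrangian.

For tensors of second order in the metric the answer is positive, by Lovelock's classification \cite{Lov71} or by the direct argument of \cite{Takens}. Partial results in order three were obtained by Horndeski \cite{Horn} and Lovelock \cite{Lov76}, and that case was completed by Anderson and Pohjanpelto \cite{AP}. Deser and Pang \cite{DP} surveyed the problem, and reached order six in two dimensions. A short argument for all orders is proposed in \cite{Deser}; we do not regard it as a proof, and make no use of it. In this paper we settle the problem in order four and in all dimensions. This is the order of the field equations of quadratic gravity and, more generally, of a generic Lagrangian built from the curvature tensor.

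Our approach has a parallel in the work of Dunajski and Kry\'nski \cite{DK} on conformal geodesics. They express the first variation of a functional through an invariant operator $\D$ which acts on variations and annihilates the velocity. The usual variations, together with a final integration by parts, give a fourth order equation involving $\D^*$. Omitting that integration, and admitting variations which need not vanish at the end points, gives a stronger equation of order three. For metrics, the obstruction to a Lagrangian is a family of operators which act on variations of the metric and annihilate the Lie derivatives $\LL_Xg$. Integrating by parts turns this property into a conservation law for the adjoint operators. We also keep it in its original form, and apply it to vector fields $X$ which are left free at a point, only $\LL_Xg$ and its first derivative being required to vanish there. This gives a third order identity which, combined with the conservation law, forces the obstruction to vanish.

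In \S\ref{notation} we fix the notation, and collect two consequences of the conservation law. In \S\ref{operators} we prove a vanishing result for operators on variations, assuming an algebraic statement (Theorem \ref{algth}). The main result (Theorem \ref{mainth}) is deduced in \S\ref{main}. Theorem \ref{algth}, which is where the arbitrary dimension is dealt with, is proved in \S\ref{algebra}.

\section{Divergence--free tensors}
\label{notation}
We work in coordinates on $\R^n$, $n\geq 2$, with metrics of a fixed signature, and write $V=(\R^n)^*$ for the space of covectors. A differential function of order $r$ is a smooth function of $x$ and of the derivatives of $g_{ab}$ up to order $r$. Its linearisation in the direction $h$ is $F'(h)$, and its total derivatives are $D_aF$. For $\xi,u\in V$ define $\p^r_{\xi,u}$, homogeneous of degree $r$ in $\xi$, by
\[
F'(e^{\xi\cdot x}u\otimes u)=e^{\xi\cdot x}\sum_r\p^r_{\xi,u}F .
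\]
These are constant vector fields on the jet space. For a fixed $r$ they span all the directions of the $r$th derivatives of $g$, and $[\p^r_{\xi,u},D_a]=\xi_a\p^{r-1}_{\xi,u}$.

We identify a symmetric tensor $C^{ab}$ with the quadratic form $C(\kappa)=C^{ab}\kappa_a\kappa_b$, and put $C\cdot k=C^{ab}k_{ab}$. It is convenient to use tensor densities. A symmetric density $T$ is {\em natural} if $T'(\LL_Xg)=\LL_XT$ for all vector fields $X$, and {\em divergence--free} if
\be
\label{div}
D_aT^{ab}+\Gamma^b_{ac}T^{ac}=0
\ee
for all metrics. Its {\em Helmholtz operator} is
\[
H=T'-T'^*,
\]
where $*$ denotes the formal adjoint. The density $T$ is locally an Euler--Lagrange expression if and only if $H=0$, see \cite{AP, Olver}. The next lemma is the starting point of \cite{Takens, AP}, and also appears in \cite{DP}.

\begin{lemma}
\label{lemH}
If $T$ is natural and divergence--free, then $H(\LL_Xg)=0$ for all $X$, and $H(h)$ is divergence--free for every fixed symmetric tensor field $h$.
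\end{lemma}
\noindent{\bf Proof.}
Both statements are local, so take $X$ with compact support. Equation (\ref{div}) says that $\int T\cdot\LL_Xg=0$. Varying $g$ in this identity gives
\[
\int T'(h)\cdot\LL_Xg=-\int T\cdot\LL_Xh=\int\LL_XT\cdot h=\int T'(\LL_Xg)\cdot h .
\]
Therefore $H(\LL_Xg)=0$, and $\int H(h)\cdot\LL_Xg=0$ as $H^*=-H$.
\eop

Call a symmetric $C^{ab}$ of order at most four {\em admissible} if, for all $\xi$ and $u$,
\be
\label{adm}
\xi_a\p^4_{\xi,u}C^{ab}=0,\qquad \p^3_{\xi,u}C(\xi)=-\xi_b\Gamma^b_{ac}\,\p^4_{\xi,u}C^{ac}.
\ee
The first condition means that $\p^4_{\xi,u}C(\kappa)$ is invariant under $\kappa\to\kappa+\xi$. Admissibility is preserved by constant linear combinations, and by the derivatives $\p^3$ and $\p^4$. Arguments of the following type go back to Lovelock \cite{Lov71} and to Anderson and Duchamp \cite{AD}.

\begin{lemma}
\label{lemadm}
A divergence--free density of order at most four is admissible. If $C$ is admissible, then all its $n$--fold derivatives in the fourth order variables vanish. If $C$ is admissible and of order three, then it is a polynomial in the third order variables.
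\end{lemma}
\noindent{\bf Proof.}
Applying $\p^5_{\xi,u}$ to (\ref{div}) gives the first condition in (\ref{adm}). Applying $\p^4_{\xi,u}$, contracting with $\xi_b$, and using the first condition gives the second.

The quadratic form $\p^4_{\xi_1,u_1}\cdots\p^4_{\xi_n,u_n}C$ is invariant under translations by $\xi_1,\dots,\xi_n$. It therefore vanishes for generic $\xi_i$, and so for all of them. If $C$ has order three, then $\p^3_{\xi_1,u_1}\cdots\p^3_{\xi_N,u_N}C$ vanishes at $\xi_1,\dots,\xi_N$, and is zero for $N=n(n+1)/2$ for the same reason.
\eop

By a curvature tensor we mean a $4$--linear form $A$ on $V$ with the algebraic symmetries of the Riemann tensor. The cyclic identity gives
\be
\label{cyc}
3A(c,x,p,z)=B(p;x,z)-B(z;x,p),
\ee
where $B(p;x,z)=A(c,x,p,z)+A(c,z,p,x)$. We shall also use two standard facts about a polynomial $f(\zeta,\kappa)$ which is invariant under $\kappa\to\kappa+\zeta$, and is thus a highest weight vector for $\mathfrak{sl}_2$. If $f$ has bidegree $(2,2)$, then $f=A(\zeta,\kappa,\zeta,\kappa)$ for a unique curvature tensor $A$. If it has bidegree $(3,2)$, then $f(\zeta+b\kappa,\kappa)$ is an affine function of $b$.

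\section{Operators on variations}
\label{operators}
Let $S$ be a linear differential operator which takes symmetric tensor fields $k$ to functions $S[k]$, and whose coefficients are differential functions. Given a subspace $W\subset V$, we say that $S$ is {\em invariant modulo $W$} if
\be
\label{inv}
S[\LL_Xg]=\sigma(X)\qquad\mbox{for all $g$ and $X$},
\ee
where $\sigma$ is a differential function with values in $W$. These operators play the role of $\D$ in \cite{DK}.

The adjoint $S^*$ takes functions to symmetric tensors. Define its full symbol $q=\sum q_m$, where $q_m$ has degree $m$ in $\zeta$, by
\[
S^*(e^{\zeta\cdot x})(\kappa)=e^{\zeta\cdot x}q(\zeta,\kappa).
\]
If $S$ has order at most $m$, then its principal symbol is $(-1)^mq_m$. If $S$ also satisfies (\ref{inv}), then the terms of order $m+1$ in $X$ show that $q_m$ is invariant under $\kappa\to\kappa+\zeta$. We call $q_m$ admissible if it is admissible as a quadratic form in $\kappa$, for every $\zeta$.

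Let $\p^r_{\xi,u}S$ be the operator obtained by differentiating the coefficients of $S$. Vary the metric by $e^{s\xi\cdot x}u\otimes u$ in the identity $\int b\,S[k]=\int k\cdot S^*(b)$, where $k$ has compact support and $b=e^{(\zeta-s\xi)\cdot x}$. This shows that the full symbol of $(\p^r_{\xi,u}S)^*$ is
\be
\label{symb}
[s^r]\sum_e s^e\,\p^e_{\xi,u}q(\zeta-s\xi,\kappa),
\ee
where $[s^r]$ extracts the coefficient of $s^r$.

\subsection{Operators of order two}
Regard the third derivatives of the metric as an element $y$ of $S^3V\otimes S^2V$, so that $\p^3_{\xi,u}$ is the derivative along $\xi^3\otimes u^2$. Let $y_X\in S^2V\otimes S^2V$ be the contraction with a vector $X$, so that $(\xi^3\otimes u^2)_X=\xi(X)\,\xi^2\otimes u^2$. A curvature tensor $Q$ defines a linear form on $S^2V\otimes S^2V$ by $Q(\zeta^2\otimes\kappa^2)=Q(\zeta,\kappa,\zeta,\kappa)$.

\begin{theo}
\label{algth}
Let $W\subset V$ be a subspace, and let $Q$ be a curvature tensor which depends polynomially on $y\in S^3V\otimes S^2V$. Assume that
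\begin{align}
\p^3_{\xi,u}Q(\xi,\cdot\,,\xi,\cdot)&=0&&\mbox{for all }\xi,u\in V,\label{Q1}\\
Q(w,\cdot\,,w',\cdot)&=0&&\mbox{for all }w,w'\in W,\label{Q2}\\
Q(y_X)&=0&&\mbox{for all $y$, and all }X\in W^\perp.\label{Q3}
\end{align}
Then $Q=0$.
\end{theo}

The case $n=2$, $W=0$ shows how the conditions work together. There $Q$ has one component, and (\ref{Q1}) says that it does not depend on $y$. Equation (\ref{Q3}) says that its product with the gradient of the Gaussian curvature vanishes, so $Q=0$. In higher dimensions (\ref{Q1}) allows $Q$ to contain determinants in $y$ whose degree grows with $n$. This is the difficulty which we deal with in \S\ref{algebra}.

\begin{prop}
\label{prop2}
Let $S$ have order at most two, and be invariant modulo $W$, so that $q_2=A(\zeta,\kappa,\zeta,\kappa)$ for a curvature tensor $A$. If $q_2$ is admissible and $A$ satisfies (\ref{Q2}), then $S=0$ and $\sigma=0$.
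\end{prop}
\noindent{\bf Proof.}
Fix a point. There is a vector field with any given value $X$ at this point, for which the $1$--jet of $k=\LL_Xg$ takes any given value: one solves for the first, and then for the second derivatives of the vector field. Take this $1$--jet to be zero, and set the third derivatives of the vector field to zero. The second derivatives of $k$ are then $y_X+b$, where $b$ depends only on $X$ and on the $2$--jet of $g$. For $X\in W^\perp$ equation (\ref{inv}) becomes
\be
\label{third}
A(y_X+b)=0 .
\ee

Suppose that $A\neq0$. By Lemma \ref{lemadm} we can differentiate $A$ in the fourth order variables until it is non--zero and of order at most three. This preserves (\ref{Q2}), (\ref{third}) and admissibility. The resulting tensor is a polynomial in $y$, and satisfies (\ref{Q1}) by (\ref{adm}). Fix a $2$--jet at which it is non--zero, and let $Q$ be its part of highest degree in $y$. Then $Q$ satisfies (\ref{Q1})--(\ref{Q3}), which contradicts Theorem \ref{algth}.

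Thus $S$ has order at most one. The vector fields used above, now with arbitrary $X$, give $\sigma=0$. Prescribing the $1$--jet of $\LL_Xg$ arbitrarily then gives $S=0$.
\eop

\subsection{Operators of order three}
These are reduced to the previous case by differentiating the coefficients.

\begin{prop}
\label{prop3}
Let $\eta\in V$, possibly zero, and let $S$ have order at most three and be invariant modulo $\R\eta$. Assume that the coefficients of $S^*$ have order at most four, that $q_2$ and $q_3$ are admissible, and that
\be
\label{etacond}
q_3(\zeta,\kappa+\eta)=q_3(\zeta,\kappa),\qquad q_2(\zeta,\eta)=0 .
\ee
Then $S=0$ and $\sigma=0$.
\end{prop}
\noindent{\bf Proof.}
Choose covectors $\xi_i,u_i$, write $\p^r_i=\p^r_{\xi_i,u_i}$, and put
\[
S_N=\p^4_1\cdots\p^4_NS,\qquad W_N=\mbox{span}(\eta,\xi_1,\dots,\xi_N).
\]
By (\ref{symb}) and induction, $S_N$ has order at most three, the coefficients of $S_N^*$ have order at most four, and the two highest parts of its symbol are
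\be
\label{qN}
q_3^N=\p^4_1\cdots\p^4_Nq_3,\qquad
q_2^N=\p^4_1\cdots\p^4_Nq_2-\sum_{j=1}^N(\xi_j\cdot\p_\zeta)\rho_j,
\ee
where $\rho_j=\p^3_j\prod_{i\neq j}\p^4_i\,q_3$. Both are admissible.

We next show that $S_N$ is invariant modulo $W_N$. Vary the metric by $h=e^{s\xi_N\cdot x}u_N\otimes u_N$ in the identity $S_{N-1}[\LL_Xg]=\sigma_{N-1}(X)$. The leading term of $\LL_Xh$ in $s$ is $s\,\xi_N(X)h$, so the coefficient of $s^4$ gives $S_N[\LL_Xg]=\sigma_N(X)$ with
\be
\label{sigmaN}
\sigma_N=\p^4_N\sigma_{N-1}+q_3^{N-1}(\xi_N,u_N)\,\xi_N\in W_N .
\ee

Now assume that $q_3^N=0$ for all choices of the covectors. By Lemma \ref{lemadm} this holds for $N=n$. Then $S_N$ has order at most two, and $q_2^N=A(\zeta,\kappa,\zeta,\kappa)$. We claim that $A$ satisfies (\ref{Q2}) on $W_N$.

Fix $j$, and let $w$ be $\eta$ or one of the $\xi_i$ with $i\neq j$. The polynomial $\rho_j$ is invariant under $\kappa\to\kappa+w$ and $\kappa\to\kappa+\zeta$. It vanishes at $\kappa=\xi_j$, by (\ref{adm}) and $q_3^N=0$. The first term of $q_2^N$ is invariant under translations of $\kappa$ by every $\xi_i$, and vanishes at $\kappa=\eta$. It follows that $q_2^N$ vanishes when $\kappa$ is one of $\eta,\xi_1,\dots,\xi_N$, and that
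\be
\label{label}
2A(\zeta,\xi_j,\zeta,\kappa)=(\xi_j\cdot\p_\kappa)q_2^N=-(\xi_j\cdot\p_\kappa)(\xi_j\cdot\p_\zeta)\rho_j .
\ee
The right hand side is invariant under $\kappa\to\kappa+w$. It is also invariant under $\zeta\to\zeta+w$. Indeed, $(w\cdot\p_\zeta)\rho_j$ has bidegree $(2,2)$, and is invariant under $\kappa\to\kappa+\zeta$ because $(w\cdot\p_\kappa)\rho_j=0$. It therefore comes from a curvature tensor. This tensor vanishes whenever two of its arguments equal $\xi_j$, so $(w\cdot\p_\zeta)\rho_j$ is annihilated by $(\xi_j\cdot\p_\kappa)(\xi_j\cdot\p_\zeta)$. Formulae (\ref{label}) and (\ref{cyc}) now give $A(\xi_j,\cdot\,,w,\cdot)=0$, and the claim follows.

Proposition \ref{prop2} yields $S_N=0$ and $\sigma_N=0$. Let $N\geq1$. If $W_{N-1}\neq V$, then (\ref{sigmaN}) gives $q_3^{N-1}(\xi_N,u_N)=0$ for all $\xi_N\notin W_{N-1}$ and all $u_N$, so that $q_3^{N-1}=0$. If $W_{N-1}=V$, then $q_3^{N-1}=0$ because it is invariant under translations of $\kappa$ by $W_{N-1}$. Our assumption therefore passes from $N$ to $N-1$. The case $N=0$ is the statement of the proposition.
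\eop

\section{Main theorem}
\label{main}
\begin{theo}
\label{mainth}
Let $T^{ab}$ be a natural, symmetric, divergence--free tensor density which is a smooth function of the metric and of its derivatives up to order four. Then, in every dimension $n\geq2$ and every signature, $T$ is locally the Euler--Lagrange expression of a Lagrangian.
\end{theo}
\noindent{\bf Proof.}
The operator $H$ has order at most four, and its coefficients have order at most eight. We shall lower these two numbers to three and four, and then show that $H=0$.

Fix covectors $\eta\neq0$, $v$ and $w$, and for $r\geq5$ set
\[
S_r[k]=\p^r_{\eta,w}H(k)(v).
\]
Vary the metric by $h=e^{s\eta\cdot x}w\otimes w$ in the identity $H(\LL_Xg)(v)=0$ of Lemma \ref{lemH}. The term $H(\LL_Xh)$ has degree at most five in $s$, so
\be
\label{Sr}
S_r[\LL_Xg]=0\quad\mbox{for }r\geq6,\qquad S_5[\LL_Xg]=-\eta(X)\,H_4(\eta,w)(v),
\ee
where $H_4(\eta,w)$ is the fourth order symbol of $H$ at $\eta$, applied to $w\otimes w$. Thus each $S_r$ is invariant modulo $\R\eta$.

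The coefficients of $T'$ have order at most four, so only $T'^*$ contributes to $S_r$. The adjoint of $k\mapsto T'^*(k)(v)$ is $b\mapsto T'(b\,v\otimes v)$, which has the symbol $\sum_d\p^d_{\zeta,v}T(\kappa)$. By (\ref{symb}) the part of degree $m$ in the symbol of $S_r^*$ is
\be
\label{qm}
q_m=-[s^r]\sum_{d+e=r+m}s^e\,\p^e_{\eta,w}\p^d_{\zeta-s\eta,v}T(\kappa),\qquad d,e\leq4 .
\ee
Hence $S_r$ has order at most $8-r$, and the coefficients of $S_r^*$ have order at most four. If $m\geq2$, then only $d,e\in\{3,4\}$ occur, so $q_2$ and $q_3$ are admissible by Lemma \ref{lemadm}. It remains to check (\ref{etacond}).

For $r\geq7$ we have $q_2=q_3=0$. For $r=6$ we have $q_3=0$, and $q_2$ consists of the term $d=e=4$, which vanishes at $\kappa=\eta$ by (\ref{adm}). Proposition \ref{prop3} gives $S_r=0$ for $r\geq6$. In particular
\be
\label{S6}
[s^2]\,\p^4_{\eta,w}\p^4_{\zeta-s\eta,v}T^{ab}=0 .
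\ee
For $r=5$ the terms with $e=4$ are invariant under $\kappa\to\kappa+\eta$. The only other term in $q_2$ or $q_3$ is $-[s^2]\,\p^3_{\eta,w}\p^4_{\zeta-s\eta,v}T(\kappa)$, and it belongs to $q_2$. By (\ref{adm}) its value at $\kappa=\eta$ is a linear combination of the components of (\ref{S6}), and so is zero. Proposition \ref{prop3} applies again, and together with (\ref{Sr}) gives $S_5=0$ and $H_4=0$.

We have shown that $H$ has order at most three, and that its coefficients have order at most four. Finally put $S[k]=H(k)(v)$. Then $S[\LL_Xg]=0$ and $S^*(b)=-H(b\,v\otimes v)$. For every function $b$ the latter is divergence--free by Lemma \ref{lemH}, and so admissible by Lemma \ref{lemadm}. Taking $b=e^{\zeta\cdot x}$ shows that the symbol of $S^*$, and therefore each of its homogeneous parts, is admissible. Proposition \ref{prop3} with $\eta=0$ gives $S=0$. As $v$ is arbitrary, $H=0$.
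\eop

Anderson \cite{And84} has shown that a natural, everywhere smooth and locally variational $T$ is the Euler--Lagrange expression of a natural Lagrangian, except that for $n\equiv3\pmod 4$ one may have to add a generalised Cotton tensor. This is the Euler--Lagrange expression of a Chern--Simons form; see \cite{AP} for the statement in this form. We deduce

\begin{col}
If $n\not\equiv3\pmod4$, then every $T$ as in Theorem \ref{mainth} is the variational derivative of a diffeomorphism invariant action. If $n\equiv3\pmod4$, then it is the sum of such a derivative and a generalised Cotton tensor.
\end{col}

\section{Polynomial families of curvature tensors}
\label{algebra}
We now prove Theorem \ref{algth}, writing $\p_{\xi,u}$ for $\p^3_{\xi,u}$. Condition (\ref{Q1}) resembles the rank--one conditions in the theory of null Lagrangians \cite{BCO}, but we shall not need to classify its solutions. Instead we differentiate $Q$ repeatedly, giving up one direction $X$ in (\ref{Q3}) at a time in return for a pair of linear conditions on the values of $Q$.

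Let $U\subset V^*$ be a subspace. A {\em family on $U$ with marked vectors $c_1,\dots,c_k\in V$} is a curvature tensor $Q$, not identically zero, which is polynomial in $y$ and linear in each of $k$ further variables $\tau_i\in V$, and has the following properties. It satisfies (\ref{Q1}) and (\ref{Q2}), it satisfies (\ref{Q3}) for $X\in U$, and
\be
\label{mark}
Q(c_i,x,c_i,x)=0,\qquad Q(c_i,x,\tau_i,x)=0\qquad\mbox{for all }x\in V .
\ee
The derivative $\p_{y'}Q$ in a constant direction $y'$ inherits (\ref{Q1}), (\ref{Q2}) and (\ref{mark}), while (\ref{Q3}) gives
\be
\label{defect}
(\p_{y'}Q)(y_X)=-Q(y'_X),\qquad X\in U .
\ee
In particular $\p_{\xi,u}Q$, if non--zero, is a family on $U\cap\xi^\perp$. If $U\neq0$, then these derivatives are not all zero, as otherwise (\ref{defect}) would give $Q=0$.

\subsection{Marked vectors}
The first lemma limits the number of marked vectors, and the other two produce them.

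\begin{lemma}
\label{lembound}
For any family, $W+\mbox{\rm span}(c_1,\dots,c_k)$ has codimension at least two.
\end{lemma}
\noindent{\bf Proof.}
Choose $w_0$ with $Q(w_0,\cdot\,,\cdot\,,\cdot)\neq0$, taking it from $W$ if this is possible, and set
\[
B(p;x,z)=Q(w_0,x,p,z)+Q(w_0,z,p,x).
\]
By (\ref{cyc}) this is non--zero. It is symmetric in $x,z$, and with $E=W$ it satisfies
\be
\label{Bcond}
B(x;x,x)=0,\qquad B(\cdot\,;c_i,c_i)=B(\cdot\,;c_i,\tau_i)=0,\qquad B(\cdot\,;E,\cdot)=0 .
\ee
The last condition follows from (\ref{Q2}) and the cyclic identity if $w_0\in W$, and from the choice of $w_0$ otherwise. We show by induction on $k$ that any $B$ which is linear in the $\tau_i$, symmetric in $x,z$, and satisfies (\ref{Bcond}) for a subspace $E$ must vanish if $E+\mbox{span}(c_1,\dots,c_k)$ contains a hyperplane $P$.

Polarising the first condition in (\ref{Bcond}) gives
\be
\label{Bcyc}
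B(p;x,z)+B(x;p,z)+B(z;p,x)=0,
\ee
so $B(E;\cdot\,,\cdot)=0$. Suppose that $B(c_i;\cdot\,,\cdot)\neq0$ for some $i$, and define
\[
\widetilde B(p;x,z)=B(c_i;x,z)|_{\tau_i=p}.
\]
Then (\ref{Bcyc}) and (\ref{Bcond}) give
\[
\widetilde B(x;x,x)=-2B(x;c_i,x)|_{\tau_i=x}=0,\qquad
\widetilde B(p;c_i,z)=-\tfrac12B(z;c_i,c_i)|_{\tau_i=p}=0 .
\]
The remaining conditions involve only the last two arguments, and are inherited. Thus $\widetilde B\neq0$ satisfies (\ref{Bcond}) with $c_i$ removed from the list and added to $E$, contrary to the inductive hypothesis.

Therefore the linear form $p\mapsto B(p;x,x)$ vanishes on $P$. It also vanishes at $p=x$, so it is zero for every $x\notin P$. Hence $B=0$.
\eop

Fix a non--zero linear form $\ell$ on $V$.

\begin{lemma}
\label{lemmark}
Let $Q$ be a family on $U$ such that $Q(c,\cdot\,,c,\cdot)=0$, and expand
\[
\p_{c+\epsilon\tau,u}Q=Q_0+\epsilon Q_1+\epsilon^2Q_2+\epsilon^3Q_3 .
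\]
Put $Q^+=Q_1$ if $Q_0$ vanishes for all $u$, and $Q^+=\ell(\tau)Q_0$ otherwise.
\begin{enumerate}
\item For each $u$ such that $Q^+\neq0$, this is a family on $U\cap c^\perp$ with the additional marked vector $c$.
\item If $Q^+=0$ for all $u$, and $c\notin U^\perp$, then $\ell(\tau)Q$ is a family on $U$ with the additional marked vector $c$.
\end{enumerate}
\end{lemma}
\noindent{\bf Proof.}
Each $Q_j$ is a derivative of $Q$, so $Q_j(c,x,c,x)=0$. The terms of order $\epsilon$ and $\epsilon^2$ in (\ref{Q1}), taken at $\xi=c+\epsilon\tau$, then read
\[
Q_0(c,x,\tau,x)=0,\qquad Q_0(\tau,x,\tau,x)+2Q_1(c,x,\tau,x)=0 .
\]
This proves (\ref{mark}) for $Q^+$. For $X\in U$ the terms of order $1$ and $\epsilon$ in (\ref{defect}) are
\[
Q_0(y_X)=0,\qquad Q_1(y_X)=-2c(X)\,Q(c,u,\tau,u),
\]
and (1) follows. In case (2) we can take $c(X)\neq0$, and the last identity gives $Q(c,u,\tau,u)=0$ for all $u$ and $\tau$, which is (\ref{mark}) for $Q$.
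\eop

\begin{lemma}
\label{lemalt}
Let $Q$ be a family on $U\neq0$. Then at least one of the following holds.
\begin{enumerate}
\item For generic $c\in V$ there is a family on $U\cap c^\perp$ with the additional marked vector $c$.
\item There is a family on $U$, with the same marked vectors, such that
\be
\label{plane}
\p_{\xi,u}Q(u,\cdot\,,u,\cdot)=0\qquad\mbox{for all }\xi,u\in V .
\ee
\end{enumerate}
\end{lemma}
\noindent{\bf Proof.}
If $y'=\xi^3\otimes(\xi\odot z)$, then $Q(y'_X)=0$ by the symmetries of $Q$. By (\ref{defect}) a non--zero derivative in such a direction is again a family on $U$. Differentiating as long as possible, we may assume that all these derivatives vanish. Then $A_{\xi,u}=\p_{\xi,u}Q$ is invariant under $u\to u+\xi$.

We have $A_{c,v}(c,\cdot\,,c,\cdot)=0$ by (\ref{Q1}), so the first part of Lemma \ref{lemmark} can be applied to $A_{c,v}$. It gives (1), unless
\[
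\p_{c+\epsilon\tau,u}\p_{c,v}Q=O(\epsilon^2)
\]
for all $c,\tau,u,v$. Assume that this is the case. Put $c'=c+\epsilon\tau$, and differentiate (\ref{Q3}) along $c^3\otimes v^2$ and $c'^3\otimes u^2$. The result is
\[
c(X)\,A_{c',u}(c,v,c,v)+c'(X)\,A_{c,v}(c',u,c',u)=O(\epsilon^2).
\]
By (\ref{Q1}) the two tensors on the left take the values $-2\epsilon A_{c,u}(c,v,\tau,v)$ and $2\epsilon A_{c,v}(c,u,\tau,u)$, up to $O(\epsilon^2)$. As $U\neq0$, we find
\[
A_{c,v}(c,u,\tau,u)=A_{c,u}(c,v,\tau,v)
\]
for generic $c$, and so for all $c$. Setting $\tau=v$ gives
\be
\label{mixed}
A_{c,v}(c,u,v,u)=0 .
\ee

The polynomial $A_{c,v}$ has bidegree $(3,2)$ and is invariant under $v\to v+c$, so $A_{c+bv,v}=A+bA'$ with $A=A_{c,v}$. Replace $c$ by $c+bv$ in (\ref{Q1}) and in (\ref{mixed}). The coefficient of $b^2$ in the first identity, and that of $b$ in the second, are
\[
A(v,u,v,u)+2A'(c,u,v,u)=0,\qquad A(v,u,v,u)+A'(c,u,v,u)=0 .
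\]
Hence $A(v,u,v,u)=0$, which is (\ref{plane}).
\eop

\subsection{Proof of Theorem \ref{algth}}
Suppose that $Q\neq0$. For a family on $U$, let $d$ be the codimension of the span of $W$ and the marked vectors. We consider two types of families.
\begin{itemize}
\item[(I)] $\dim U\geq d$.
\item[(II)] $\dim U\geq d-1$, condition (\ref{plane}) holds, and $Q(c,\cdot\,,c,\cdot)=0$ for some $c$ which lies neither in $U^\perp$ nor in the span of $W$ and the marked vectors.
\end{itemize}
The given $Q$ is a family of type (I) on $W^\perp$, with no marked vectors. By Lemma \ref{lembound} every family has $d\geq2$. Among all families of the two types choose one with the smallest $d$.

First suppose that it has type (I), and apply Lemma \ref{lemalt}. The first alternative gives a family of type (I) with a smaller $d$, so the second one holds. The subspace $U\cap\xi^\perp$ is non--zero, as $d\geq2$. For generic $\xi$ and $u$ the derivative $\p_{\xi,u}Q$ is therefore a family of type (II) on $U\cap\xi^\perp$, with $c=u$ and with the same $d$.

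We may thus assume that our family has type (II), and apply Lemma \ref{lemmark} to its vector $c$. Marking $c$ lowers $d$ by one. In case (2) of that lemma $U$ is unchanged, and we obtain a family of type (I). In case (1) we obtain, for generic $u$, a family $Q^+$ on $U^+=U\cap c^\perp$, where $\dim U^+\geq d-2$. Lemma \ref{lembound} applied to $Q^+$ gives $d-1\geq2$, so $U^+\neq0$. The family $Q^+$ inherits (\ref{plane}). Moreover, (\ref{plane}) for $Q$ at $\xi=c+\epsilon\tau$ gives $Q^+(u,\cdot\,,u,\cdot)=0$. As $u$ is generic, $Q^+$ has type (II), with $u$ in place of $c$. In both cases we have contradicted the choice of $d$.
\eop

\section{Conclusions}
Up to order four, naturality and the conservation law characterise variational field equations for a metric, in all dimensions and signatures. This contains the third order theorem of \cite{AP}, and does not rely on a classification of the tensors involved. The mechanism resembles that of \cite{DK}: an operator on variations is tested on more variations than the conservation law accounts for, and this yields the extra equation (\ref{third}). The bound on the order enters through Lemma \ref{lemadm} and formula (\ref{qm}), and our argument does not apply to tensors of higher order. It would be interesting to know whether it extends to a metric coupled to other tensor fields.

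\begin{thebibliography}{99}
\bibitem{And84} I. M. Anderson, Natural variational principles on Riemannian manifolds, Ann. of Math. {\bf 120} (1984), 329--370.
\bibitem{AD} I. M. Anderson and T. Duchamp, On the existence of global variational principles, Amer. J. Math. {\bf 102} (1980), 781--868.
\bibitem{AP} I. M. Anderson and J. Pohjanpelto, Variational principles for natural divergence-free tensors in metric field theories, J. Geom. Phys. {\bf 62} (2012), 2376--2388. arXiv:1202.5811.
\bibitem{BCO} J. M. Ball, J. C. Currie and P. J. Olver, Null Lagrangians, weak continuity, and variational problems of arbitrary order, J. Funct. Anal. {\bf 41} (1981), 135--174.
\bibitem{Deser} S. Deser, All identically conserved gravitational tensors are metric variations of an action, arXiv:2208.06731.
\bibitem{DP} S. Deser and Y. Pang, Are all identically conserved geometric tensors metric variations of actions? A status report, arXiv:1811.03124.
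\bibitem{DK} M. Dunajski and W. Kry\'nski, Variational principles for conformal geodesics, Lett. Math. Phys. {\bf 111} (2021), 127. arXiv:2104.13105.
\bibitem{Horn} G. W. Horndeski, Divergence-free third order tensorial concomitants of a pseudo-Riemannian metric, Tensor {\bf 29} (1975), 21--29.
\bibitem{Lov71} D. Lovelock, The Einstein tensor and its generalizations, J. Math. Phys. {\bf 12} (1971), 498--501.
\bibitem{Lov76} D. Lovelock, Divergence-free third order concomitants of the metric tensor in three dimensions, in {\em Topics in Differential Geometry}, Academic Press, New York, 1976, 87--98.
\bibitem{Olver} P. J. Olver, {\em Applications of Lie Groups to Differential Equations}, 2nd edition, Springer, New York, 1993.
\bibitem{Takens} F. Takens, Symmetries, conservation laws and variational principles, in {\em Geometry and Topology}, Lecture Notes in Math. {\bf 597}, Springer, 1977, 581--604.
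\end{thebibliography}
\end{document}
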